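\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Transition to Spatiotemporal Intermittency\\ in the Chat\'e--Manneville Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Chat\'e--Manneville lattice, the minimal model of the transition to turbulence via spatiotemporal intermittency, we prove that the transition takes place whenever the laminar state is linearly stable. At weak coupling, turbulence dies out exponentially fast. This follows from a Peierls estimate, obtained by extending de Maere's multi-site Lasota--Yorke inequalities to diffusive coupling. At larger coupling, turbulent spots grow for ever and fill a positive fraction of their light cone, and in dimensions one and two the turbulent fraction of a random initial configuration does not tend to zero. The threshold is of order $r-2$ when the slope $r$ of the local map is close to $2$.
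\end{abstract}

\section{Introduction}

In many extended systems the laminar state is stable against small perturbations, while a large perturbation creates a chaotic patch. An isolated patch is a transient. But it may contaminate its surroundings faster than it decays, and disorder then persists as a fluctuating mixture of laminar and turbulent domains. This regime is called spatiotemporal intermittency \cite{Ka85}. Pomeau \cite{Po86} proposed that its onset is a phase transition akin to directed percolation, with the local chaos in the role of the noise.

Chat\'e and Manneville \cite{CM1,CM2} reduced the phenomenon to a Coupled Map Lattice (CML). Its local map is a tent map of slope $r>2$, whose orbits escape into a laminar interval on which the map has slope $k$, and its coupling is diffusive. They found numerically that turbulence dies out below a critical coupling and is sustained above it. The model has since guided the interpretation of the transition in shear flows \cite{BC98,CTB17}, and its critical exponents have been much debated \cite{GS91,RBJ98,BHMI01}. The scenario still lacks firm theoretical foundations \cite{DB13}. In particular we know of no proof, for any $k$, that the model has the two phases seen in simulations.

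The rigorous theory of phase transitions in CML concerns uniformly expanding local maps. Keller and Liverani \cite{KL06} proved uniqueness of the SRB measure at weak coupling. Examples with several phases were built by Gielis and MacKay \cite{GM00} with a coupling that respects a Markov partition, by Bardet and Keller \cite{BK06} with a linear directed coupling, and by de Maere \cite{dM10} with a coupling that imitates Stavskaya's automaton. None of these results applies to the Chat\'e--Manneville lattice, where the number of unstable directions changes along the orbit.

In this article we prove that both phases exist for every $k\in(-1,1)$. The proof of extinction rests on the main idea of \cite{dM10}: attach a variation to every finite set of sites, and prove one Lasota--Yorke inequality for all these variations at once, in order to get probabilities that are exponentially small in the number of sites. The variations of \cite{dM10} are mixed derivatives, and they become infinite under diffusive coupling. We replace them by volumes of projections of convex sets. The proof of survival is of a different kind: we show that a front which invades a laminar domain is followed by a wake in which no site can relaminarize.

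We do not settle the neutral case $k=1$, which is the one most often simulated. Proposition \ref{neutral} gives what we can prove there. We say nothing about critical exponents.

\section{The Model and Main Results}

\subsection{General setup}

Let $d\ge1$, $r>2$ and $\epsilon\in[0,1)$. Put $\eta=r/2-1$, $I=[0,r/2]$ and $x^*=1+\eta/2$. The local map $f:I\to I$ is
\[
f(x)=\begin{cases} r\min\{x,1-x\} & \text{if } 0\le x\le 1,\\ x^*+k(x-x^*) & \text{if } 1<x\le r/2.\end{cases}
\]
We assume $|k|<1$, except in Proposition \ref{neutral}. The dynamics on $I^{\Z^d}$ is
\[
x(t+1)=\Phi\, y(t),\qquad y_p(t)=f(x_p(t)),\qquad \Phi=(1-\epsilon)\,\mathrm{Id}+\epsilon P,
\]
where $(Py)_p$ is the average of $y$ over the $2d$ nearest neighbours of $p$. Distances on $\Z^d$ are $\ell^1$ distances, $B(p,n)$ is the closed ball, and $e$ always denotes one of the $2d$ unit vectors.

A site $p$ is \emph{turbulent} at time $t$ if $x_p(t)\le1$, and \emph{laminar} otherwise. We write $A_t$ for the set of turbulent sites. A \emph{spot} is an initial configuration for which $A_0$ is finite. The map $f$ sends the laminar interval into itself and contracts it towards $x^*$. Therefore, if all sites of $B(p,n)$ are laminar at time $t$, then $p$ is laminar at time $t+n$ and
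\begin{equation}\label{contr}
|x_p(t+n)-x^*|\le |k|^n\eta/2 .
\end{equation}
In particular the fully laminar states are absorbing.

We call an initial probability measure $\mu$ \emph{regular} if, given $A_0$ and the values of the laminar sites, the values of the turbulent sites are independent and uniform on $[0,1]$. This includes random spots in any laminar background. It also includes the normalized Lebesgue measures on $[0,1]^{\Z^d}$ and on $I^{\Z^d}$, which we call \emph{Lebesgue initial data}. For these, the turbulent fraction and the order parameter are
\[
F(t)=\mu(0\in A_t),\qquad \bar F=\limsup_{t\to\infty}\frac1t\sum_{s=1}^{t}F(s).
\]

\subsection{Assumptions on the parameters}

The weak coupling regime is
\begin{equation}\label{W}
\epsilon\le(1-|k|)\,\frac{r-2}{3r}.
\end{equation}
In this regime $2\epsilon+\epsilon^2\le\frac73\epsilon\le\frac79\frac{r-2}{r}$, so that
\[
\sigma:=\frac{2}{r(1-2\epsilon-\epsilon^2)}\le\frac{9}{r+7}<1 .
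\]
To describe the second regime, let $w=\min\{1-\epsilon,\frac{\epsilon}{2d}\}$ and $\epsilon'=(1-\frac1{2d})\epsilon$. We require
\begin{equation}\label{S}
0<\epsilon'<\tfrac12,\qquad r-2\le\tfrac13\,w\,(1-2\epsilon').
\end{equation}
This holds if $12d(r-2)\le\epsilon\le\frac14$. In dimension one it holds for any given $\epsilon\in(0,1)$ once $r$ is close enough to $2$.

\subsection{Main results}

In Section \ref{sec:weak} we show that at weak coupling the turbulent sites disappear essentially as if they were independent.

\begin{theorem}[Relaminarization]\label{thm1}
Assume \eqref{W} and let $\mu$ be regular. For every finite $\Lambda\subset\Z^d$ and every $t\ge0$,
\[
\mu(\Lambda\subset A_t)\le\sigma^{\,t|\Lambda|}.
\]
Almost surely, every site is eventually laminar and converges to $x^*$.
\end{theorem}

For $\epsilon=0$ and uniform data on $[0,1]$ the bound is an equality. In Section \ref{sec:strong} we show that turbulence is sustained in the second regime. For spots, the statement is deterministic.

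\begin{theorem}[Growth of spots]\label{thm2}
Assume \eqref{S}. There is $\rho=\rho(d,r,\epsilon,k)>0$ such that for every spot with $A_1\neq\varnothing$, each site $p$ is turbulent at time $1+\dist(p,A_1)$, and
\[
\liminf_{t\to\infty}t^{-d}|A_t|\ge\rho .
\]
\end{theorem}

\begin{theorem}[Sustained turbulence]\label{thm3}
Assume \eqref{S} and take Lebesgue initial data. Almost surely, every site is turbulent infinitely often. If $d\le2$, then $\bar F>0$.
\end{theorem}

We do not prove that $F(t)$ converges, or that $\bar F$ is monotone in $\epsilon$. Theorems \ref{thm1} and \ref{thm3} nevertheless locate the onset of turbulence.

\begin{corollary}[Existence of the transition]
Let $d\le2$, $|k|<1$ and $2<r\le2+\frac1{48d}$. Then $\epsilon_c=\inf\{\epsilon:\bar F>0\}$ satisfies
\[
(1-|k|)\,\frac{r-2}{3r}\le\epsilon_c\le12d\,(r-2).
\]
\end{corollary}

Section \ref{sec:compl} contains two complements. The first gives the exact slope, at $r=2$, of the line on which spots begin to spread.

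\begin{proposition}[Onset of spreading]\label{onset}
Fix $k\in[0,1)$ and $\beta>0$, and let $\epsilon=\beta d(1-k)(r-2)/2$. The following holds when $r-2$ is small enough.
\begin{enumerate}
\item If $\beta<1$, no spot ever leaves the smallest rectangular box containing $A_0$.
\item If $\beta>1$, there is an integer $n$ with the following property. If $x_p(0)\le\epsilon$ and the sites $p+ie$, $i\ge1$, are initially laminar, then $p+ie$ is turbulent at some time not exceeding $ni$.
\end{enumerate}
\end{proposition}

\begin{proposition}[The neutral case]\label{neutral}
Let $k=1$.
\begin{enumerate}
\item Assume \eqref{S}. Every spot with $A_1\ne\varnothing$ reaches each site $p$ at time $1+\dist(p,A_1)$. For Lebesgue initial data, every site is almost surely turbulent infinitely often.
\item For every $r>2$, we have $\bar F\to0$ as $\epsilon\to0$.
\end{enumerate}
\end{proposition}

\section{Relaminarization at weak coupling}\label{sec:weak}

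We assume \eqref{W} throughout this section. The event $\{\Lambda\subset A_t\}$ depends on finitely many initial values, so we may replace $\Z^d$ by a large discrete torus $\T$. We condition on $A_0$ and on the initial values outside $A_0$. The remaining initial values are uniformly distributed in $[0,1]^{A_0}$.

\subsection{Expansion over histories}

At a laminar site we have $y_p\ge1+a$, with $a=(1-|k|)(r-2)/4$. Since $1+a<r/2$, assumption \eqref{W} gives $\epsilon<a/(1+a)$, that is, $(1-\epsilon)(1+a)>1$. A laminar site therefore stays laminar, and the sets $A_t$ decrease.

The laminar coordinates are contracted, so their distribution becomes more and more singular. We avoid this by freezing each coordinate when it becomes laminar. For $p\in A_0$, let $\tau_p$ be the first time at which $p$ is laminar, and define $\xi(t)\in\R^{A_0}$ by
\[
\xi_p(t)=x_p(\min\{t,\tau_p\}).
\]
A \emph{history} of length $t$ is a sequence $\omega=(A_0,\varsigma_0,A_1,\dots,\varsigma_{t-1},A_t)$, where $\varsigma_s\in\{+,-\}^{A_s}$ records on which side of $\frac12$ each turbulent site lies at time $s$. The initial data with a given history form a convex set, on which $x(0),\dots,x(t)$ and $\xi(t)$ are affine functions. We discard histories of probability zero.

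For a matrix $M$ indexed by subsets of $\T$ and a function $a\ge0$ on $\T$, we write $M\preceq a$ if $|M_{qp}|\le a(q-p)$ for all entries, and we put $\|a\|=\sum_q a(q)$. Products of matrices are dominated by convolutions.

\begin{lemma}\label{branch}
There are functions $a_t\ge0$ on $\T$, with $\|a_t\|\le\sigma/2$, such that the following holds. Given a history $\omega$ of length $t$ and signs $\varsigma_t$, we have $\xi(t+1)=\Psi(\xi(t))$ for an invertible affine map $\Psi$ that does not change the coordinates outside $A_t$. The $A_t\times A_t$ block $G$ of its linear part satisfies $G^{-1}\preceq a_t$.
\end{lemma}

\begin{proof}
Suppose that the lemma holds before time $t$. Then on each history of length $t$, the configuration $x(t)$ is an affine function of $\xi(t)$. Write $A=A_t$ and $A^c=\T\setminus A$. Let $M_t$ be the matrix of derivatives of $(x_q(t))_{q\in A^c}$ with respect to $(\xi_p(t))_{p\in A}$. We also prove by induction that $M_t\preceq b_t$, where $b_t$ does not depend on the history and $\|b_t\|\le\epsilon r$. We start with $b_0=0$.

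Let $S$ be the diagonal matrix of the slopes $\pm r$ selected by $\varsigma_t$. Then
\[
G=(1-\epsilon)S+E,\qquad E=\epsilon P_{AA}S+k\epsilon P_{AA^c}M_t .
\]
The matrix $E$ is dominated by a function of norm at most $\epsilon r+\epsilon^2r$ which does not depend on $\omega$ or $\varsigma_t$. The Neumann series shows that $G$ is invertible and that $G^{-1}\preceq a_t$, where $a_t$ does not depend on $\omega$ or $\varsigma_t$ either, and
\[
\|a_t\|\le\frac1{(1-\epsilon)r-\epsilon r-\epsilon^2r}=\frac\sigma2 .
\]
The rows of $M_{t+1}$ indexed by $A_t\setminus A_{t+1}$ vanish, since there $x_q(t+1)=\xi_q(t+1)$. The other rows form a submatrix of
\[
\big(\epsilon P_{A^cA}S+k\,\Phi_{A^cA^c}M_t\big)\,G^{-1}.
\]
This is dominated by a function $b_{t+1}$ with $\|b_{t+1}\|\le(\epsilon r+\|b_t\|)\sigma/2\le\epsilon r$.
\end{proof}

On the event that the history is $\omega$, the vector $\xi(t)$ thus has a constant density $c_\omega$ on a convex polytope $K_\omega$, which we take to be closed. Writing $|K|$ for the volume, we obtain
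\begin{equation}\label{expansion}
\mu(\Lambda\subset A_t)=\sum_{\omega:\ \Lambda\subset A_t}c_\omega\,|K_\omega| ,
\end{equation}
where the sum is over histories of length $t$.

\subsection{A Lasota--Yorke inequality for projections}

In \cite{dM10}, the variation of a density in the directions of $\Lambda$ is the total mass of its mixed derivative $\prod_{p\in\Lambda}\partial_p$. This is finite for the indicator of a box. It is infinite for a polytope with tilted faces, since $\partial_1\partial_2\mathbf 1_{\{x_1>\epsilon x_2\}}$ is not a measure.

For a compact convex set $K$, we use instead the volume $V_\Lambda(K)$ of the image of $K$ under the projection that forgets the coordinates in $\Lambda$. If no coordinate is left, $V_\Lambda(K)=1$ for nonempty $K$. For a box, the two notions agree up to a factor $2^{|\Lambda|}$. The quantity $V_\Lambda$ has three useful properties.
\begin{itemize}
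\item[(a)] If the coordinates in $\Lambda$ lie in $[0,1]$ on $K$, then $|K|\le V_\Lambda(K)$.
\item[(b)] If $K$ is cut by hyperplanes $\{\xi_q=\mathrm{const}\}$ with $q\notin\Lambda$, the projections of the pieces have disjoint interiors. The sum of $V_\Lambda$ over the pieces is thus at most $V_\Lambda(K)$.
\item[(c)] Under an affine map, $V_\Lambda$ is controlled by the $V_{\Lambda'}$ with $|\Lambda'|=|\Lambda|$. This is Lemma \ref{mixed} in the Appendix.
\end{itemize}
We define the variation at time $t$ by
\[
\Var_\Lambda(t)=\sum_{\omega:\ \Lambda\subset A_t}c_\omega\,V_\Lambda(K_\omega).
\]

\begin{proposition}[Multi-site Lasota--Yorke inequality]\label{LY}
For every $\Lambda\subset\T$ and every $t\ge 0$,
\[
\Var_\Lambda(t+1)\le2^{|\Lambda|}\sum_{\phi}\ \prod_{p\in\Lambda}a_t(\phi(p)-p)\ \Var_{\phi(\Lambda)}(t),
\]
where the sum is over the injections $\phi:\Lambda\to\T$.
\end{proposition}

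\begin{proof}
Fix a history $\omega$ of length $t$ with $\Lambda\subset A_t$. The hyperplanes $\{\xi_p=\frac12\}$, $p\in A_t$, cut $K_\omega$ into pieces $K_{\omega,\varsigma}$. Each piece is transported by its own map $\Psi$, which divides the density by $|\det G|$. The image is then cut by the hyperplanes $\{\xi_p=1\}$, $p\in A_t$, according to the value of $A_{t+1}$.

Only the pieces with $\Lambda\subset A_{t+1}$ contribute to $\Var_\Lambda(t+1)$, and these are separated by hyperplanes with $p\notin\Lambda$. By (b), the contribution of $(\omega,\varsigma)$ is at most
\[
\frac{c_\omega}{|\det G|}\,V_\Lambda(\Psi K_{\omega,\varsigma}).
\]
For $p\in\Lambda$, the $p$-th column of the inverse of the linear part of $\Psi$ is the $p$-th column of $G^{-1}$, completed by zeros. By Lemmas \ref{mixed} and \ref{branch}, the contribution is therefore at most
\[
c_\omega\sum_{\phi:\Lambda\hookrightarrow A_t}\ \prod_{p\in\Lambda}a_t(\phi(p)-p)\ V_{\phi(\Lambda)}(K_{\omega,\varsigma}).
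\]
Now fix $\phi$ and sum over $\varsigma$. There are $2^{|\Lambda|}$ choices for the signs on $\phi(\Lambda)$, and for each of them (b) applies to the remaining signs. Hence
\[
\sum_\varsigma V_{\phi(\Lambda)}(K_{\omega,\varsigma})\le2^{|\Lambda|}\,V_{\phi(\Lambda)}(K_\omega).
\]
Summing over $\omega$ completes the proof.
\end{proof}

\subsection{The Peierls estimate}

As in \cite{dM10}, we gather the variations in the weighted norm
\[
N_\theta(t)=\sup_{\Lambda}\ \theta^{-|\Lambda|}\,\Var_\Lambda(t).
\]

\begin{proof}[Proof of Theorem \ref{thm1}]
In Proposition \ref{LY}, the sum over $\phi$ of the products is at most $\|a_t\|^{|\Lambda|}\le(\sigma/2)^{|\Lambda|}$. Therefore $N_{\sigma\theta}(t+1)\le N_\theta(t)$ for every $\theta>0$. At time $0$ there is a single history, with density one on $[0,1]^{A_0}$, so $N_1(0)\le1$. By \eqref{expansion} and (a),
\[
\mu(\Lambda\subset A_t)\le\Var_\Lambda(t)\le\sigma^{\,t|\Lambda|}.
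\]
The bound does not depend on the torus or on the conditioning. Taking for $\Lambda$ a single site, we see that almost surely every site is eventually laminar. Convergence to $x^*$ follows from \eqref{contr}.
\end{proof}

\section{Sustained turbulence}\label{sec:strong}

We assume \eqref{S} throughout this section, and we set $\delta=(1-2\epsilon')/6$. Then
\[
\eta\le w\delta,\qquad 1-\epsilon'=\tfrac12+3\delta,\qquad r\epsilon'=(1+\eta)(1-6\delta)<1 .
\]

\subsection{Erosion of laminar domains}

We call a site $p$ \emph{high} at time $t$ if $y_p(t)>1-\delta$. Laminar sites are high. We use three elementary facts.
\begin{itemize}
\item[(H1)] If $p$ is laminar at time $t+1$, then $p$ and its neighbours are high at time $t$. Otherwise $x_p(t+1)\le1+\eta-w\delta\le1$.
\item[(H2)] A high turbulent site has $x_p<\frac12+\delta$. Otherwise $y_p\le(1+\eta)(1-2\delta)\le1-\delta$.
\item[(H3)] If $q$ and $q'$ are neighbours and $y_q(t),\,y_{q'}(t)>1-2\delta$, then $x_q(t+1)\ge(1-\epsilon')(1-2\delta)\ge\frac12+\delta$.
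\end{itemize}
Let $R_t(p)=\dist(p,A_t)$.

\begin{lemma}\label{erosion}
Let $t\ge1$. A turbulent site with a laminar neighbour at time $t$ is not high. Moreover, if $R=R_t(p)<\infty$, then $p$ is laminar at the times $t,\dots,t+R-1$ and turbulent at time $t+R$.
\end{lemma}

\begin{proof}
Let $q$ be turbulent and its neighbour $q'$ laminar at time $t$. By (H1), both were high at time $t-1$. By (H3), $x_q(t)\ge\frac12+\delta$, so $q$ is not high by (H2). It follows from (H1) that $q'$ is turbulent at time $t+1$.

Apply this to the last step of a shortest path from $p$ to $A_t$. If $R_t(p)\ge1$, we get $R_{t+1}(p)\le R_t(p)-1$. The reverse inequality holds because a site that is laminar together with its neighbours stays laminar.
\end{proof}

Laminar domains are thus eroded at speed one. This does not yet give a positive density of turbulence: new domains are born inside turbulent regions, and their space-time cones might fill almost everything, as in a Sierpinski gasket. We must show that births are impossible in a large region behind each front.

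\subsection{The wake of a front}

Inside an old laminar domain, the configuration is exponentially close to the constant $x^*$. The wake of a front moving in direction $e$ is then close to a travelling wave. The orbit is bound to this wave for a time proportional to the age of the domain, much as in the bound periods of Benedicks and Carleson \cite{BC85}. We measure the deviation from a travelling wave by
\[
g(q,s)=|y_{q+e}(s+1)-y_q(s)| .
\]
The next lemma says that a birth requires a deviation of order one.

\begin{lemma}\label{birth}
If $p$ is turbulent at time $s\ge1$ and laminar at time $s+1$, then $g(p-e,s-1)\ge\delta$ or $g(p,s-1)\ge\delta$.
\end{lemma}

\begin{proof}
By (H1), the sites $p-e$, $p$ and $p+e$ are high at time $s$. By Lemma \ref{erosion}, $p-e$ is then turbulent, and (H2) gives $x_{p-e}(s)<\frac12+\delta$. If both deviations were smaller than $\delta$, then $y_{p-e}(s-1)$ and $y_p(s-1)$ would exceed $1-2\delta$. This contradicts (H3).
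\end{proof}

We fix $\lambda$ with $\max\{|k|,r\epsilon'\}<\lambda<1$, and then $H$ so large that
\begin{equation}\label{H}
r(\epsilon'+1/H)\le\lambda,\qquad H\lambda\ge2/\delta .
\end{equation}
Let $c=\log(1/\lambda)/\log H$, which belongs to $(0,1)$.

\begin{proposition}\label{wake}
Let $t\ge1$, $n\ge1$ and $D=R_t$, with $A_t\ne\varnothing$. Suppose that
\[
D(q)\ge n+2\quad\text{and}\quad D(q+e)=D(q)+1\qquad\text{for all } q\in B(p,n).
\]
Then $p$ is turbulent at time $t+D(p)+j$ for every integer $j$ with $0\le j<cn-2$.
\end{proposition}

\begin{proof}
For $q\in B(p,n)$, define the \emph{depth} of $(q,s)$ as $j(q,s)=s-t-D(q)$. Put
\[
h(q)=n-|q-p|,\qquad b(q,s)=2\,H^{\,j(q,s)+2}\,\lambda^{h(q)} .
\]
We prove two statements by induction on $s$, for all $q\in B(p,n)$ with $j=j(q,s)\ge-2$:
\begin{itemize}
\item[(i)] $g(q,s)\le b(q,s)$;
\item[(ii)] if $j\ge0$ and $b(q,s)<2$, then $q\in A_s$ and $q+e\in A_{s+1}$.
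\end{itemize}
The proposition is statement (ii) at $q=p$.

If $j\in\{-2,-1\}$, then $n\le s-t<D(q)$ and $s+1-t<D(q+e)$. By \eqref{contr}, $g(q,s)\le\eta|k|^{n}\le\lambda^n\le b(q,s)$. If $j\ge0$ and $b(q,s)\ge2$, then (i) holds because $g\le r/2\le2$.

There remains the case $j\ge0$ and $b(q,s)<2$. Then $h(q)\ge1$, so the neighbours of $q$ lie in $B(p,n)$. In particular $D(q\pm e)=D(q)\pm1$.

We first prove (ii). For $j=0$ it is Lemma \ref{erosion}. For $j\ge1$, statement (ii) at $(q,s-1)$ gives $q\in A_{s-1}$ and $q+e\in A_s$. If (ii) failed at $(q,s)$, Lemma \ref{birth} would give $g\ge\delta$ at one of the points
\[
(q-e,s-2),\qquad(q,s-2),\qquad(q,s-1),\qquad(q+e,s-1).
\]
These points have depth $j-1$ or $j-2$, and $h\ge h(q)-1$ there. By (i) and \eqref{H}, $g\le b(q,s)/(H\lambda)<\delta$ at each of them. This is a contradiction.

We now prove (i). By (ii), both $x_q(s)$ and $x_{q+e}(s+1)$ lie in $[0,1]$, where $f$ is $r$-Lipschitz. Hence
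\[
g(q,s)\le r\,|x_{q+e}(s+1)-x_q(s)|\le r\sum_{q'}\Phi_{qq'}\,g(q',s-1).
\]
The points $(q',s-1)$ in this sum have depth between $j-2$ and $j$. The depth is not $j$ for $q'=q$ or $q'=q+e$, so the points of depth $j$ have total weight at most $\epsilon'$. Using (i) at time $s-1$ and \eqref{H}, we obtain
\[
g(q,s)\le r\,(\epsilon'+1/H)\,\lambda^{-1}\,b(q,s)\le b(q,s).\qedhere
\]
\end{proof}

\subsection{Spots}

\begin{proof}[Proof of Theorem \ref{thm2}]
The first assertion is Lemma \ref{erosion}. Let $D=R_1$. Since $A_1$ is finite, $D(q)=|q|+O(1)$, and $D(q+e_1)=D(q)+1$ whenever the first coordinate $q_1$ is large enough.

Let $t$ be large and $n=\lfloor t/4\rfloor$. Consider the sites $p$ with
\[
p_1\ge t/2,\qquad t-ct/5\le D(p)\le t .
\]
Proposition \ref{wake} applies on $B(p,n)$, and $j=t-D(p)$ is smaller than $cn-2$. So $p$ is turbulent at time $1+t$. For large $t$ the number of such sites is at least $\rho\, t^d$, with $\rho>0$ depending only on $c$ and $d$.
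\end{proof}

\subsection{Random initial configurations}

The fronts of a general laminar domain need not be flat. In dimensions one and two, however, they always have large pieces to which Proposition \ref{wake} applies.

\begin{lemma}\label{local}
Let $d\le2$. There is $\rho_1>0$ such that the following holds on every orbit. Let $t\ge1$ and $R=R_t(p)<\infty$, and let $U(p,t)\subset\Z^{d+1}$ be the cube of centre $(p,t)$ and half-side $3R$. Then $U(p,t)$ contains at least $\rho_1|U(p,t)|$ points $(q,s)$ with $s\ge t$ and $q\in A_s$.
\end{lemma}

\begin{proof}
There is always one such point, so we may assume that $R$ is large. Let $D=R_t$ and $m=\lfloor R/64\rfloor$. Lemma \ref{geom} in the Appendix gives a vector $e$ and a cube $Q\subset B(p,R/2)$ of $m^d$ sites on which $D(q+e)=D(q)+1$. On $Q$ we have $R/2\le D\le3R/2$.

Let $n=\lfloor m/4\rfloor$. At least $(m/2)^d$ sites $q$ satisfy $B(q,n)\subset Q$. By Proposition \ref{wake}, each of them is turbulent at no fewer than $cn-2$ times between $t$ and $t+3R$.
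\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The constant configuration $r/(r+1)$ is a fixed point, and $f$ is continuous near this value. Hence $F(t)>0$ for every $t$. Since $x_p(t)$ depends only on the initial values in $B(p,t)$, distant sites are independent, and $A_t\ne\varnothing$ almost surely. Lemma \ref{erosion} then shows that every site is turbulent infinitely often.

Now let $d\le2$, and write $R_t=R_t(0)$. We first claim that there is a constant $C$ such that, for every integer $\ell\ge1$,
\begin{equation}\label{maximal}
\sum_{t=1}^{2\ell}\mu(R_t\le4\ell)\le C\sum_{s=1}^{14\ell}F(s).
\end{equation}
Let $E$ be the set of $(p,t)\in[-N,N]^d\times[1,2\ell]$ with $R_t(p)\le4\ell$. By the Vitali covering lemma, there is a disjoint subfamily of the cubes $U(p,t)$, $(p,t)\in E$, whose threefold dilates cover $E$. By Lemma \ref{local}, $|E|$ is at most $3^{d+1}/\rho_1$ times the number of turbulent points in $[-N-12\ell,N+12\ell]^d\times[1,14\ell]$. We take expectations, divide by $(2N+1)^d$ and let $N\to\infty$. This proves \eqref{maximal}.

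It remains to find arbitrarily large $\ell$ for which the left side of \eqref{maximal} is at least $\ell/4$. Given $T\ge1$, let $\ell$ be the smallest integer $\ell\ge T$ such that $\mu(R_t\le\ell)\ge\frac12$ for all $1\le t\le T$. If $\ell=T$, we are done. Otherwise there is $1\le t\le T$ with
\[
\mu(R_t\ge\ell)>\tfrac12,\qquad\mu(R_t>\ell)\le\tfrac12 .
\]
If $R_t>4\ell$, then $R_t(3\ell e_1)>\ell$ and $R_t(-3\ell e_1)>\ell$. These two events are independent, since they depend on the initial values in the disjoint balls $B(\pm3\ell e_1,2\ell)$. Hence $\mu(R_t>4\ell)\le\frac14$, and so $\mu(\ell\le R_t\le4\ell)\ge\frac14$.

On this last event, the proof of Lemma \ref{erosion} shows that $R_s\le4\ell$ for $t\le s\le t+\ell$. The left side of \eqref{maximal} is therefore at least $\ell/4$. We conclude that $\bar F\ge1/(56\,C)$.
\end{proof}

\section{Onset of spreading and the neutral case}\label{sec:compl}

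\begin{proof}[Proof of Proposition \ref{onset}]
Here $\epsilon/2d=\beta(1-k)\eta/2$.

Let $\beta<1$, and suppose that all sites outside the box are laminar. At these sites $y\ge1+(1-k)\eta/2$, and each of them has at most one neighbour in the box. Its next value is thus at least
\[
\Big(1-\frac{\epsilon}{2d}\Big)\Big(1+\frac{(1-k)\eta}{2}\Big)=1+\frac{(1-\beta)(1-k)\eta}{2}-O(\eta^2)>1 .
\]

Let $\beta>1$. Put $\kappa=(\beta-1)(1-k)/4$ and choose an integer $n>1/\kappa$. Suppose that $y_q\le r\epsilon$ at some time. Since $x_q(s+1)\le y_q(s)+\epsilon r/2$, we have $y_q=O(\eta)$ during the next $n$ steps. During this period, write $x_{q+e}=1+\eta u$ for as long as $q+e$ is laminar, so that $0<u\le1$. The next value of $u$ is at most
\[
ku+\frac{1-k}{2}-\frac{\beta(1-k)}{2}+O(\eta)\le u-\kappa .
\]
So $q+e$ is turbulent within $n$ steps. When an initially laminar site first becomes turbulent, it has $x\ge1-\epsilon$, and hence $y\le r\epsilon$. The claim follows by induction on $i$.
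\end{proof}

\begin{proof}[Proof of Proposition \ref{neutral}]
Lemma \ref{erosion} uses only that $f$ maps the laminar interval into itself. The first part is therefore proved as for $|k|<1$.

For the second part, let $\epsilon<\frac12$ and work on a torus $\T$ of side larger than $2t+1$. To each site we attach a word of length $t$, whose letters record whether the site is in $[0,\frac12]$, in $(\frac12,1]$ or laminar at the times $0,\dots,t-1$. Let $n$ be the total number of turbulent letters. Given all the words, $x(t)$ is an affine function of $x(0)$, with Jacobian at least $(1-2\epsilon)^{|\T|t}r^{n}$. The probability of these words is thus at most $(r/2)^{|\T|}(1-2\epsilon)^{-|\T|t}r^{-n}$.

A laminar site that becomes turbulent has $x\ge1-\epsilon$, and is next sent close to $0$. Every turbulent stretch that follows a laminar letter therefore begins with $m$ prescribed letters, unless it is cut off by the end of the word. Here $m\to\infty$ as $\epsilon\to0$.

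Fix $z\in(1,r/2)$ and give each turbulent letter the weight $z/r$. The complete stretches that can follow a laminar letter have total weight at most $\alpha=(z/r)^m/(1-2z/r)$. The first and last stretches contribute bounded factors. So the words of one site have total weight at most $C(t+1)(1+\alpha)^t$, and
\[
\mathbb E\,z^{n}\le\Big[C'(t+1)\Big(\frac{1+\alpha}{1-2\epsilon}\Big)^{t}\Big]^{|\T|}.
\]
Since $\mathbb E\,n=|\T|\sum_{s<t}F(s)$, Jensen's inequality gives
\[
\bar F\,\log z\le\log\frac{1+\alpha}{1-2\epsilon},
\]
and the right side tends to $0$ with $\epsilon$.
\end{proof}

\appendix
\section{Geometric estimates}

The first lemma is a consequence of Minkowski's theory of mixed volumes; see \cite[Section 5.1]{Sc14}. We need the following facts. For compact convex sets $K_1,\dots,K_m$, the volume $|s_1K_1+\dots+s_mK_m|$ is a homogeneous polynomial in $s_1,\dots,s_m\ge0$. Its coefficients are positive multiples of the mixed volumes. These are Minkowski linear and nondecreasing in each argument.

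\begin{lemma}\label{mixed}
Let $J$ be a finite set, $K\subset\R^J$ a compact convex set, and $\Psi$ an invertible affine map with linear part $L$. For every $\Lambda\subset J$,
\[
V_\Lambda(\Psi K)\le|\det L|\sum_{\phi:\Lambda\hookrightarrow J}\ \prod_{p\in\Lambda}\big|(L^{-1})_{\phi(p)p}\big|\ V_{\phi(\Lambda)}(K).
\]
\end{lemma}

\begin{proof}
For compact convex sets $(C_p)_{p\in\Lambda}$, let $W(K;(C_p))$ be the coefficient of $\prod_ps_p$ in $|K+\sum_ps_pC_p|$. It is translation invariant, Minkowski linear and nondecreasing in each $C_p$.

Let $(\mathbf u_q)_{q\in J}$ be the canonical basis. Adding the segment $[0,s\mathbf u_q]$ to a convex set increases its volume by $s$ times the volume of its projection along $\mathbf u_q$. By iteration, $W(K;([0,\mathbf u_{\phi(p)}]))$ equals $V_{\phi(\Lambda)}(K)$ if $\phi$ is injective. It vanishes otherwise, because two parallel segments add up to a single one, in whose length the volume is affine. A change of variables gives
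\[
V_\Lambda(\Psi K)=W\big(\Psi K;([0,\mathbf u_p])\big)=|\det L|\ W\big(K;([0,L^{-1}\mathbf u_p])\big).
\]
The segment $[0,v]$ is contained in the box $\sum_q[0,v_q\mathbf u_q]$. We replace each segment $[0,L^{-1}\mathbf u_p]$ by the corresponding box and expand by linearity.
\end{proof}

The second lemma is the only place where the dimension is restricted.

\begin{lemma}\label{geom}
Let $d\le2$, let $D$ be the distance to a nonempty subset of $\Z^d$, and let $R=D(p)$ and $m=\lfloor R/64\rfloor\ge1$. There are a unit vector $e$ and a cube $Q\subset B(p,R/2)$ of $m^d$ sites such that $D(q+e)=D(q)+1$ for all $q\in Q$.
\end{lemma}

\begin{proof}
Call $q$ an \emph{$e$-site} if $D(q-se)=D(q)-s$ for $0\le s\le20m$. Every $q$ with $D(q)\ge40m$ is an $e$-site for some $e$, because its displacement from a nearest point of the set has a coordinate of modulus at least $20m$. This settles the case $d=1$, and it applies to all sites within distance $24m$ of $p$.

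Let $d=2$. A square of $e$-sites, translated by $-e$, is a suitable $Q$. We also find a suitable $Q$ at any \emph{crossing}. By this we mean a site $z$ and orthogonal unit vectors $e,e'$ such that
\[
D(z+ie)=D(z)+i\quad\text{and}\quad D(z-ie')=D(z)-i\qquad\text{for }0\le i\le m.
\]
Indeed, since $D$ is $1$-Lipschitz, these identities force $D(z+ie-i'e')=D(z)+i-i'$ for $0\le i,i'\le m$.

We may assume that $p=(0,0)$ is an $e_1$-site. Let $\Sigma=[-20m,-18m]\times[0,3m]$. No site $(u,v)\in\Sigma$ is a $(-e_1)$-site, since otherwise
\[
R-v\le D(0,v)=D(u,v)-|u|\le R-2|u|+v ,
\]
although $v<|u|$. If some $(u,v)\in\Sigma$ is an $e_2$-site, there is a crossing at $(u,0)$, with $e=e_1$ and $e'=e_2$. So we may assume that every site of $\Sigma$ is an $e_1$-site or a $(-e_2)$-site.

If the square $[-20m,-19m]\times[0,m]$ consists of $e_1$-sites, we are done. Otherwise it contains a $(-e_2)$-site $(u,v)$. If the square $[u,u+m]\times[v+m,v+2m]\subset\Sigma$ consists of $(-e_2)$-sites, we are done again. Otherwise it contains an $e_1$-site $(u',v')$, and there is a crossing at $(u,v')$, with $e=-e_2$ and $e'=e_1$. All the squares obtained lie within distance $25m\le R/2$ of $p$.
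\end{proof}

\end{document}
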